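# Affine insertion in one sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Lapointe, Morse and Shimozono constructed an RSK-type bijection for strong and weak tableaux in the affine symmetric group. We give a short, self-contained bijective proof of their theorem in full generality. Our local rule is a single left-to-right sweep with three reversible moves.

## 1. Introduction

### The theorem

Fix integers $n\ge2$ and $l$. Congruences are modulo $n$. The affine symmetric group $\tilde S_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. For $a\not\equiv b$, the reflection $t_{ab}$ exchanges $a+jn$ with $b+jn$ for every $j$. Let $\ell$ be the length with respect to the generators $s_i=t_{i,i+1}$. Write $w\lessdot wt_{ab}$ if $\ell(wt_{ab})=\ell(w)+1$.

Call an integer *low* if it is at most $l$, and *high* otherwise. A *marked cover* is a cover $w\lessdot wt_{ab}$ together with the pair $(a,b)$, where $a$ is low and $b$ is high. Its *mark* is $w(b)$. We denote it by $(a,b)$ when $w$ is understood. A *strong strip* $S$ is a chain of marked covers, possibly empty, with strictly increasing marks. Its size $|S|$ is the number of covers.

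For $A\subsetneq\mathbb Z/n\mathbb Z$, let $c_A$ be the product of the commuting elements $s_js_{j-1}\cdots s_i$, one for each maximal cyclic interval $\{i,\dots,j\}$ of $A$. A *weak strip* $W=(z\rightsquigarrow y)$ is a pair with $y=c_Az$ and $\ell(y)=\ell(z)+|A|$. Its size is $|W|=|A|\le n-1$.

A *strong tableau* is a sequence of strong strips, each starting where the previous one ends, and all but finitely many of size $0$. Its weight $\operatorname{wt}$ is the sequence of sizes. *Weak tableaux* are defined in the same way from weak strips.

For $u,v\in\tilde S_n$, let $\mathcal I_{u,v}$ be the set of triples $(T,U,m)$ such that:

- $T$ is a strong tableau ending at $u$, $U$ is a weak tableau ending at $v$, and they start at the same element;
- $m=(m_{ij})_{i,j\ge1}$ is a finitely supported matrix of nonnegative integers with $\operatorname{wt}(U)_i+\sum_jm_{ij}\le n-1$ for all $i$.

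Let $\mathcal O_{u,v}$ be the set of pairs $(P,Q)$ such that $P$ is a strong tableau starting at $v$, $Q$ is a weak tableau starting at $u$, and they end at the same element.

**Theorem 1** ([LLMS, Theorem 4.2]). *For all $u,v\in\tilde S_n$ there is an explicit bijection $\mathcal I_{u,v}\to\mathcal O_{u,v}$, $(T,U,m)\mapsto(P,Q)$, with*
$$\operatorname{wt}(P)=\operatorname{wt}(T)+\operatorname{colsums}(m),\qquad \operatorname{wt}(Q)=\operatorname{wt}(U)+\operatorname{rowsums}(m).$$

Fomin's growth diagrams [F] reduce this to the following local statement, which contains all the difficulty.

**Theorem 2** ([LLMS, Proposition 4.1]). *For all $u,v\in\tilde S_n$ there is an explicit bijection between*

- *triples $(W,S,e)$, where $W$ is a weak strip ending at $v$, $S$ is a strong strip ending at $u$, they start at the same element, and $0\le e\le n-1-|W|$;*
- *pairs $(W',S')$, where $W'$ is a weak strip starting at $u$, $S'$ is a strong strip starting at $v$, and they end at the same element.*

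*It satisfies $|W'|=|W|+e$ and $|S'|=|S|+e$.*

### Previous work

The only proof of these theorems that I know is the original one [LLMS, Chapters 5–7]. It defines a forward and a reverse algorithm, each with four cases and its own four-part induction hypothesis. Showing that they are well defined takes more than twenty lemmas beyond the preliminaries. A further chapter shows that they are mutually inverse.

Lam and Shimozono [LS] gave a short proof of the counting identity for strips of size one, valid in all Kac–Moody types. Berg, Saliola and Serrano [BSS] recast the enumerative content of Theorem 2 as a commutation relation, which is an input to Lee's Pieri rule for the affine flag variety [Lee]. Blasiak, Morse, Pun and Summers [BMPS] proved a dual Pieri rule for graded $k$-Schur functions algebraically. That work concerns Grassmannian elements and does not give Theorem 1.

### What is new

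We prove Theorem 2 with a different local rule. The rule of [LLMS] reads covers in increasing order of marks, but resolves a collision with the weak strip by bumping towards smaller marks. It must therefore sometimes insert a cover before one it has already output.

Our rule records a collision in a counter and resolves it later, further to the right. Output is only ever appended. The states that can occur at each moment then have an exact description by three short conditions. One proposition proves both that the rule is well defined and that it is bijective.

The bijection differs from that of [LLMS]. For large $n$ it becomes column insertion, whereas theirs becomes row insertion (see §5). The affine Cauchy identities and Pieri rules in [LLMS, Chapter 4] do not depend on which bijection is used.

Lemmas 1–3 below are versions of elementary preliminaries in [LLMS, §§2.3, 3.3, 3.4], and are proved here. Lemma 4 and §3 are new. The counter is modelled on the local rule for Burge's correspondence [Bu; vL, §3.2], which is read as a box-ball carrier in [IMSS]. Proving a commutation relation one site at a time is in the spirit of Yang–Baxter arguments; see [P].

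Apart from the basic properties of Coxeter length, we use only the following standard fact [BB, §8.3]. For $a<b$ with $a\not\equiv b$,
$$\ell(wt_{ab})>\ell(w)\iff w(a)<w(b).\tag{F}$$

## 2. Words and blocks

Identify $w$ with the bi-infinite word having the *letter* $a$ at the *site* $w(a)$. Right multiplication by $t_{ab}$ exchanges the letters $a$ and $b$. Left multiplication by $s_i$ exchanges the letters at sites $i$ and $i+1$. **Every operation on words is performed periodically.** The mark of a cover $(a,b)$ is the site of $b$ before the exchange, which is the site of $a$ after it.

**Lemma 1.** *Let $a<b$ and $w\lessdot wt_{ab}$. Then $a$ precedes $b$ in $w$, and no letter $k$ with $a<k<b$ lies between $a$ and $b$ in either $w$ or $wt_{ab}$.*

*Proof.* Put $\alpha=w(a)$ and $\beta=w(b)$. Then $\alpha<\beta$ by (F). Suppose that $k$ exists. We go from $w$ to $wt_{ab}$ by three reflections, each of which increases length by (F). This is a contradiction.

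If $k\not\equiv a,b$, then $k$ has the same site in both words. Multiply on the right successively by $t_{ak}$, $t_{kb}$, $t_{ak}$.

If $k\equiv a$ or $k\equiv b$, then $b-a>n$ and $\beta-\alpha>n$. Let $d$ be the positive multiple of $n$ with $b-d-n<a<b-d$. Multiply on the right successively by $t_{a,b-n}$, $t_{b-d-n,a}$, $t_{a,b-d}$. The sites of $(a,b)$ change as follows:
$$(\alpha,\beta)\to(\beta-n,\alpha+n)\to(\alpha-d,\beta+d)\to(\beta,\alpha).\qquad\square$$

Given $z$ and $A\subsetneq\mathbb Z/n\mathbb Z$, cut the word $z$ between sites $i$ and $i+1$ whenever $i\bmod n\notin A$. This divides it into finite *blocks*, with $n-|A|$ blocks per period. We show blocks in brackets. The first letter of a block of $z$ is its *leader*, and it *leads* each of the other letters of that block.

If $|A|\le n-2$, there are at least two blocks per period. In that case each block has fewer than $n$ letters, and any two consecutive blocks can be merged.

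**Lemma 2.** *The word $y=c_Az$ is obtained by moving every leader to the end of its block. We have $\ell(y)\le\ell(z)+|A|$, with equality if and only if every leader is the least letter of its block.*

*Proof.* The factor of $c_A$ for a block on sites $p,\dots,r$ is $s_{r-1}\cdots s_p$. It moves the leader past the other letters one at a time. Each exchange changes the length by $\pm1$. By (F), the sign is positive exactly when the leader is the smaller letter. $\square$

We call $z$ the *inner word* and $y$ the *outer word*. A block occupies the same sites in both. By Lemma 2,
$$i\text{ precedes }j\text{ in }z\text{ and follows }j\text{ in }y\iff i\text{ leads }j.\tag{L}$$

**Lemma 3.** *Let $a<b$, $a\not\equiv b$, $t=t_{ab}$ and $y=c_Az$.*

*(a) The following are equivalent:*

1. *$z\rightsquigarrow y$ is a weak strip, $z\lessdot zt$, and $a$ precedes $b$ in $y$;*
2. *$zt\rightsquigarrow yt$ is a weak strip, $y\lessdot yt$, and $b$ precedes $a$ in $zt$.*

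*(b) Consider three cut words that agree outside the following segment of at most $n$ letters and its translates:*
$$W_1:\ [aX][bY],\qquad W_2:\ [aXbY],\qquad W_3:\ [bX][aY].$$
*Here $X$ and $Y$ may be empty, and $W_1$ is $z$ cut according to $A$. Their pairs of inner and outer words are $(z,y)$, $(z,yt)$ and $(zt,yt)$. Moreover:*

- *$W_1$ is a weak strip if and only if $W_2$ is a weak strip and $y\lessdot yt$;*
- *$W_3$ is a weak strip if and only if $W_2$ is a weak strip and $z\lessdot zt$.*

*Proof.* (a) Under (1), fact (F) and Lemma 2 give
$$\ell(y)+1\le\ell(yt)\le\ell(zt)+|A|=\ell(y)+1.$$
Under (2), they give
$$\ell(zt)-1\ge\ell(z)\ge\ell(y)-|A|=\ell(zt)-1.$$
In each case equality holds throughout, which gives the other statement.

(b) The outer segments are $XaYb$, $XbYa$ and $XbYa$, which proves the first assertion. If $W_1$ or $W_3$ is a weak strip, then $a$ is the least letter of the segment, so $W_2$ is a weak strip.

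Now assume that $W_2$ is a weak strip, so $\ell(yt)=\ell(z)+|A|+1$. Then $W_1$ is a weak strip exactly when $\ell(y)=\ell(yt)-1$, and $W_3$ is one exactly when $\ell(zt)=\ell(z)+1$. $\square$

The next lemma lets us test in the inner word whether marks increase in the outer word.

**Lemma 4.** *Let $z\rightsquigarrow y$ be a weak strip. Let $(a_0,b_0)$ be a marked cover ending at $y$, and let $(a,b)$ be a marked cover starting at $y$. Assume that $b$ is a leader or that $z\lessdot zt_{ab}$. Then the mark of $(a_0,b_0)$ is less than the mark of $(a,b)$ if and only if both $a_0$ and $b_0$ precede $b$ in $z$.*

*Proof.* The marks are $y(a_0)$ and $y(b)$, and they are distinct. In $y$, the letter $b_0$ precedes $a_0$, and $a$ precedes $b$.

Suppose $y(a_0)<y(b)$, so that $b_0,a_0,b$ occur in this order in $y$. If $a_0$ or $b_0$ followed $b$ in $z$, then $b$ would lead it, by (L). In either case $a_0$ would lie in a block led by $b$. This is impossible, since $a_0<b$.

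Conversely, suppose that $a_0$ and $b_0$ precede $b$ in $z$, but $y(b)<y(a_0)$. By (L), $a_0$ leads $b$. Thus $b$ is not a leader, and so $z\lessdot zt_{ab}$. Also $b_0$ does not lead $b$, so $b_0,b,a_0$ occur in this order in $y$.

Apply Lemma 1 to the cover $(a_0,b_0)$. Among the letters between $b_0$ and $a_0$ in $y$, every high letter is greater than $b_0$, and every low letter is less than $a_0$. In particular $a<b_0<b$. By Lemma 1 for the cover $(a,b)$, the letter $b_0$ is not between $a$ and $b$ in $y$. The order in $y$ is therefore
$$b_0,\ a,\ b,\ a_0,$$
and it follows that $a<a_0$.

So $a$ is not in the block led by $a_0$, and must lie in an earlier block. Hence $a,a_0,b$ occur in this order in $z$. Since $a<a_0<b$, this contradicts Lemma 1 for $z\lessdot zt_{ab}$. $\square$

## 3. The sweep

Fix $u$ and $v$. A *state* $(R,W,S,e)$ consists of

- a weak strip $W=(z\rightsquigarrow y)$;
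- a strong strip $S$ from $z$ to $u$, the input not yet read;
- a strong strip $R$ from $v$ to $y$, the output so far;
- an integer $e$ with $0\le e\le n-1-|W|$, the counter.

If $e>0$ then $|W|\le n-2$, so consecutive blocks can be merged. In this section, the site of a letter means its site in the inner word unless we say otherwise.

For $q\in\mathbb Z$, let $Z_q$ be the set of states satisfying these three conditions.

- $(1_q)$ Every mark of $S$ is greater than $q$.
- $(2_q)$ If $R$ is nonempty, both letters of its last cover are at sites $\le q$.
- $(3_q)$ If $e>0$, the block containing site $q$ has a low leader.

**Proposition 5.** *For every $q$ there is an explicit bijection $Z_{q-1}\to Z_q$ that fixes $Z_{q-1}\cap Z_q$ pointwise and preserves $|W|+e$ and $|R|+|S|+e$.*

*Proof.* Since $(2_{q-1})$ implies $(2_q)$, a state of $Z_{q-1}$ lies outside $Z_q$ exactly when $(1_q)$ or $(3_q)$ fails. This happens in three mutually exclusive ways.

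- **Pass.** $S$ begins with a cover $(a,b)$ of mark $q$, and $a$ does not lead $b$.
- **Absorb.** $S$ begins with a cover $(a,b)$ of mark $q$, and $a$ leads $b$.
- **Emit.** $S$ has no mark $q$, $e>0$, and $W$ contains $[aX][bY]$, where $a$ is low and $b$ is a high letter at site $q$.

In each case $b$ is at site $q$. Apply the move of the same name.

| Move | $W$ | $S$ | $R$ | $e$ |
|---|---|---|---|---|
| Pass | exchange $a$ and $b$, keeping the cuts | delete first cover | append $(a,b)$ | unchanged |
| Absorb | $[aXbY]\to[bX][aY]$ | delete first cover | unchanged | add $1$ |
| Emit | $[aX][bY]\to[aXbY]$ | unchanged | append $(a,b)$ | subtract $1$ |

Each move preserves the two stated quantities.

Next consider the following three types of state in $Z_q$.

- **Absorbed.** $e>0$; $W$ contains $[bX][aY]$, where $b$ is high and $a$ is a low letter at site $q$; and $R$ does not end with this pair $(a,b)$.
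- **Passed.** $R$ ends with a cover $(a,b)$ with $a$ at site $q$, and the state is not of type Absorbed.
- **Emitted.** $R$ ends with a cover $(a,b)$ with $b$ at site $q$.

These types are disjoint, and each violates $(2_{q-1})$ or $(3_{q-1})$. They also exhaust $Z_q\setminus Z_{q-1}$. Indeed, $(1_q)$ implies $(1_{q-1})$. If $(2_{q-1})$ fails, a letter of the last cover of $R$ is at site $q$, so one of the types occurs. If only $(3_{q-1})$ fails, the type is Absorbed.

We show that each move is a bijection onto the corresponding type. The pair $(a,b)$ can be read from the state on either side. So it suffices to show that each move, and its reversal, lands in the right set.

**Emit and Emitted.** Start with type Emit. By Lemma 3(b), merging gives a weak strip $z\rightsquigarrow yt_{ab}$, and $(a,b)$ is a marked cover starting at $y$. Before the move $b$ is a leader, so Lemma 4 and $(2_{q-1})$ show that appending $(a,b)$ keeps $R$ a strong strip. The new state satisfies $(1_q)$ by assumption, $(2_q)$ because $z(a)<z(b)=q$, and $(3_q)$ because $a$ is low. It has type Emitted.

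Conversely, in type Emitted, $a$ precedes $b$ in the inner word by $(2_q)$, and follows it in the outer word. By (L), $a$ leads $b$. We can therefore reverse the move, and Lemma 3(b) shows that the result is a state. It still satisfies $(1_q)$. It satisfies $(2_{q-1})$ by Lemma 4, and $(3_{q-1})$ because $a$ is low. It has type Emit.

**Absorb and Absorbed.** By Lemma 3(b), the move and its reversal both produce states. The reversal uses $e>0$ to merge the blocks, and $(1_q)$ to put a cover of mark $q$ in front of $S$. Conditions $(1_{q-1})$ before the move and $(1_q)$ after it are clear. Conditions $(3_{q-1})$ before and $(3_q)$ after hold because the relevant leader is $a$.

The exchanged sites are $q$ and a site strictly between $q-n$ and $q$. So the periodic exchange preserves the set of letters at sites $\le q$. Consequently $(2_{q-1})$ holds before the move if and only if $(2_q)$ holds after it and $R$ does not end with a cover of the form $(a_0,b)$.

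It remains to see that, given $(2_q)$ after the move, such a last cover can only be $(a,b)$. In the outer word, $a_0$ follows $b$, and $b$ is the last letter of the block that ends at site $q-1$. So $a_0$ lies in a later block. By $(2_q)$ it is at site $q$ of the inner word, and hence $a_0=a$.

**Pass and Passed.** In type Pass, $a$ precedes $b$ in the outer word, by (L). In type Passed, $b$ precedes $a$ in the inner word, by $(2_q)$. So Lemma 3(a) supplies the required weak strip and cover in both directions. After a reversal, $a$ precedes $b$ in both words, and so does not lead $b$.

By Lemma 4, $(2_{q-1})$ holds before the move exactly when $R$ with $(a,b)$ appended is a strong strip. The conditions on $S$ are handled as for Absorb. After the move, $a$ is at site $q$ and $b$ is to its left. This gives $(2_q)$. It also gives $(3_q)$, since the leader of the block containing $a$ is at most $a$.

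It remains to show that $(3_{q-1})$ fails before the move exactly when the state after the move has type Absorbed. Both require $e>0$, so assume this. The block containing site $q-1$ then begins at a site $p$ with $q-n<p<q$. Let $k$ and $k'$ be its leaders before and after the move. If $k'$ is high, the low letter $a$ at site $q$ must begin a new block. Since $R$ now ends with $(a,b)$, the assertion to be proved is
$$k\text{ is high}\iff k'\text{ is high and }k'\ne b.$$

We have $k\not\equiv b$, since $p\not\equiv q$. If also $k\not\equiv a$, then $k'=k\ne b$, and we are done. Otherwise $k=a+jn$ and $k'=b+jn$. Here $j\ge0$, because before the move $z(k)=p>q-n>z(a)-n$.

- If $j=0$, both sides are false.
- If $j>0$, then $k$ lies between $a$ and $b$ in $z$. Lemma 1 gives $k>b$, so both sides are true. $\square$

## 4. Proofs of the theorems

*Proof of Theorem 2.* There are finitely many states. Indeed, every group element in a state has length at most $\ell(u)+n-1$, and a given reflection equals $t_{ab}$ for only finitely many pairs with $a\le l<b$.

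In any word, the letters far to the left are low and those far to the right are high. Hence, for $q\ll0$, conditions $(1_q)$ and $(3_q)$ always hold, while $(2_q)$ says that $R$ is empty. Then $y=v$, and $Z_q$ is the set of triples $(W,S,e)$ in the theorem.

For $q\gg0$, condition $(2_q)$ always holds, $(1_q)$ says that $S$ is empty, and $(3_q)$ says that $e=0$. Then $z=u$, and $Z_q$ is the set of pairs $(W',S')=(W,R)$ in the theorem.

Compose the bijections of Proposition 5. The two preserved quantities give the size formulas. $\square$

*Proof of Theorem 1.* Given $(T,U,m)$, choose $N$ so that $m$ is supported in its first $N$ rows and columns, and all strips of $T$ and $U$ after the $N$th have size $0$. Put $T$ along the north side of an $N\times N$ grid, $U$ along the west side, and $m_{ij}$ in square $(i,j)$.

Fill the grid from the northwest using Theorem 2. In each square, the west edge $W$, north edge $S$ and entry $e$ determine the east edge $W'$ and south edge $S'$. The west edge of square $(i,j)$ has size $\operatorname{wt}(U)_i+\sum_{j'<j}m_{ij'}$, so the row bound guarantees $|W|+e\le n-1$. Read $P$ along the south side and $Q$ along the east side. Summing the size formulas along columns and rows gives the weight identities.

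Conversely, given $(P,Q)$, fill a large enough grid from the southeast using the inverse rule. The resulting triple satisfies the row bound, because every strip of $Q$ has size at most $n-1$. The two procedures are mutually inverse, square by square.

Finally, the choice of $N$ does not matter. If $e=0$ and $S$ is empty, the sweep makes no move. If $e=0$ and $|W|=0$, it only passes covers. So any additional squares copy their edges to the opposite sides. $\square$

## 5. An example and the classical limit

This section is not used in the proofs.

Take $n=3$, $l=0$, $W=(s_0\rightsquigarrow s_2s_0)$ and $e=1$. Let $S$ consist of the covers $(0,2)$ and $(0,4)$, with marks $2$ and $3$. The table shows sites $1,\dots,6$ of the inner word after each move.

| $q$ | Move | Inner word | $e$ | $R$ |
|---|---|---|---|---|
| start | | $[0]\,[2\ 4]\,[3]\,[5\ 7]$ | 1 | empty |
| 2 | Pass | $[2]\,[0\ 4]\,[5]\,[3\ 7]$ | 1 | $(0,2)$ |
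| 3 | Absorb | $[2]\,[4]\,[0]\,[5]\,[7]\,[3]$ | 2 | $(0,2)$ |
| 4 | Emit | $\cdots2]\,[4]\,[0\ 5]\,[7]\,[3\cdots$ | 1 | $(0,2),(0,5)$ |
| 5 | Emit | $\cdots2\ 4]\,[0\ 5\ 7]\,[3\cdots$ | 0 | $(0,2),(0,5),(0,7)$ |

The output strong strip has marks $3,4,5$. The output weak strip has $A=\{0,1\}$.

Now let $l=0$, and let $n$ be large compared with all lengths involved. Grassmannian elements then correspond to partitions, and both kinds of strip become horizontal strips [LLMS, Chapter 10]. Row $i$ of a partition $\mu$ is represented by the low letter $1-i$ at site $\mu_i+1-i$.

Let $S=\lambda/\mu$ and $W=\nu/\mu$, and let $\kappa$ be the output shape. The sweep meets the rows from last to first. Suppose that it reaches row $i$ with counter $e_i$. It absorbs $\min(\lambda_i,\nu_i)-\mu_i$ covers and passes the other covers of that row. It then emits until the counter is zero or it reaches the letter of row $i-1$. With $\mu_0=\infty$, this gives
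$$\kappa_i=\min(\mu_{i-1},\ \lambda_i+\nu_i-\mu_i+e_i),\qquad e_{i-1}=\lambda_i+\nu_i-\mu_i+e_i-\kappa_i.$$
This is the local rule of Burge's column-insertion correspondence; compare [vL, §3.2].
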